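# ORDERED GROUPS OF BURDEN TWO

Claude

*Autonomous unpublished manuscript*

A structure has *burden at least* $d$ if there are formulas $\phi_s(x,\bar y_s)$, $1\le s\le d$, with $x$ a single variable, and tuples $\bar b_{s,i}$, $i<\omega$, in an elementary extension, such that

- for some $k$, each set $\{\phi_s(x,\bar b_{s,i}):i<\omega\}$ is $k$-inconsistent;
- each set $\{\phi_1(x,\bar b_{1,i_1}),\dots,\phi_d(x,\bar b_{d,i_d})\}$ is consistent.

Structures of burden at most 1 are called *inp-minimal*. In the absence of the independence property (NIP), burden equals dp-rank [1], and inp-minimal structures are called *dp-minimal*. Throughout, groups may carry extra structure, and an *ordered group* has a definable linear order invariant on both sides.

Belegradek, Peterzil and Wagner [3] proved that quasi-o-minimal groups are abelian. Quasi-o-minimal structures are dp-minimal [2], and Simon [13] extended the theorem to all inp-minimal ordered groups. Dobrowolski and Goodrick [6] weakened the order to a left order. Stonestrom [14] replaced the order by torsion-freeness, at the cost of assuming NIP. All these results concern burden 1, and Problem 3.1 of [6] asks what can be said about ordered groups of finite burden. Two examples limit the possible answers.

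**Example 1.** Order the group of maps $t\mapsto \alpha t+\beta$ of $\mathbf R$, with $\alpha>0$, lexicographically by $(\alpha,\beta)$. This ordered group is definable on a subset of $\mathbf R^2$ in the real field, so it has dp-rank at most 2, by subadditivity [9]. It is metabelian. By the Magnus embedding [10], maps whose coefficients are algebraically independent freely generate a free metabelian group.

**Example 2.** Let $R$ be a real closed field with a proper convex valuation ring, with valuation $v$ and maximal ideal $\mathfrak m$. Its theory is weakly o-minimal [5], hence dp-minimal [7]. Let $G$ consist of the matrices $1+X\in \mathrm{SL}_2(R)$ such that $X$ has entries in $\mathfrak m$. Let $v(X)$ be the least valuation of an entry of $X$. Call $1+X\ne1$ positive if the first entry of $X$ of valuation $v(X)$ is positive.

We have $(1+X)(1+Y)=1+X+Y+XY$, and $v(XY)>\max(v(X),v(Y))$ for nonzero $X,Y$. Inversion and conjugation in $G$ replace $X$ by $-X$ and $X$ respectively, up to terms of higher valuation. So $G$ is an ordered group. An element of $G$ is determined by three of its entries, so $G$ has dp-rank at most 3.

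For a nonzero $t\in\mathfrak m$, the matrices
$$\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\t&1\end{pmatrix}$$
freely generate a free subgroup of $G$. Indeed, $t$ is transcendental, so a relation between them would also hold for $t=2$, contrary to Sanov's theorem [12].

The convex normal subgroups $G_k=\{1+X\in G:v(X)\ge kv(t)\}$ give nilpotent ordered groups $G_1/G_k$ of dp-rank at most 3. Their derived lengths are unbounded, because the free subgroup lies in $G_1$ and meets $\bigcap_kG_k$ trivially.

We show that these examples mark the exact limits. Our main result is that **every ordered group of burden at most 2 is metabelian** (Theorem 8). This determines, for every $d$, the laws of ordered groups of burden at most $d$ (Corollary 9). It may be compared with Cherlin's theorem that groups of Morley rank 2 are virtually solvable [4]. We also prove that **every torsion-free inp-minimal group is abelian** (Theorem 2), which contains the four commutativity theorems cited above.

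Two ideas come from the earlier work: playing cosets against intervals [3, 13], and reducing commutativity to the finiteness of conjugacy classes [3, 6]. In burden 2 we apply the order to the values of commutator words.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Thus
$$[s,xy]=[s,y][s,x]^y,\qquad [s,xy^j]=(y^s)^{-j}[s,x]\,y^j. \tag{1}$$
Centralizers and normalizers, $C(X)$ and $N(X)$, are taken in the ambient group $G$, and $CC(X)$ means $C(C(X))$. If the elements of $X$ commute, then $CC(X)$ is an abelian group containing $X$.

Convex subgroups need not be definable, so we first put the hypothesis on burden in a form that applies to them. A *grid* of depth $d$ and width $n$ consists of $d$ rows, each made of $n$ pairwise disjoint subsets of $G$, such that any $d$ sets chosen one from each row have a common point.

A family of subsets of $G$ is *approximable* if there is a formula $\phi(x,\bar y)$ with the following property: for every member $X$ and every nonempty finite $F\subseteq X$, there is $\bar c$ with $F\subseteq\phi(G,\bar c)\subseteq X$. A set is approximable if it belongs to such a family.

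Uniformly definable families are approximable, and so is the family of all convex subsets of an ordered group. If $X$ and $Y$ range over approximable families, then so do $X\cap Y$, $XY$ and $X^Y=\{x^y:x\in X,\ y\in Y\}$. The same holds for the preimages of $X$ under uniformly definable maps.

**Lemma 1.** *Suppose $G$ has burden less than $d$, and $\mathcal X_1,\dots,\mathcal X_d$ are approximable families. Then the grids whose $s$-th row is taken from $\mathcal X_s$, for each $s$, have bounded width.*

*Proof.* Given a grid of width $n$, choose a point in each of its $n^d$ intersections. Shrink every set to an instance of the approximating formula that keeps the chosen points. The result is a grid defined by instances of $d$ fixed formulas. If $n$ is unbounded, compactness gives burden at least $d$. □

The case of burden 1 needs two known results. The first is a standard consequence of Schur's theorem on central-by-finite groups; see [11, §14.5]. The second is [13, Proposition 3.1].

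**Fact 1.** *A torsion-free group generated by elements with finite conjugacy classes is abelian.*

**Fact 2.** *An inp-minimal group has a definable normal abelian subgroup with quotient of finite exponent.*

**Theorem 2.** *Every torsion-free inp-minimal group is abelian.*

*Proof.* Let $G\neq1$ be such a group. Take $A$ as in Fact 2, and let $e$ be the exponent of $G/A$.

We first show that $A$ is central. For $g\ne1$, consider the definable subgroups
$$B=A\cap C(g),\qquad D=\{[x,g]:x\in A\}$$
of $A$. If $y=[x,g]\in B\cap D$, with $x\in A$, then
$$y^e=y\,y^g\cdots y^{g^{e-1}}=[x,g^e]=1,$$
so $y=1$. Also $B$ is infinite, since it contains $g^e$. If $D$ were nontrivial it would be infinite too, and the cosets of $B$ and $D$ in $BD$ would form grids of depth 2 and arbitrary width. So $D=1$.

Now suppose some $g$ has infinitely many distinct conjugates $g_i$. Since $g^e$ is central, $g_i^e=g^e$ for all $i$. If $g_i=g_jc$ with $c\in A$, it follows that $c^e=1$, so $i=j$. Thus the cosets $g_iA$ are pairwise disjoint.

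Fix a nontrivial $c\in A$. The sets $\{x:x^e=g^ec^{je}\}$, $j<\omega$, are also pairwise disjoint, and the $j$-th of them meets $g_iA$ in the point $g_ic^j$. This contradicts Lemma 1. So all conjugacy classes are finite, and Fact 1 applies. □

We turn to ordered groups, using the following classical material [8]. A subgroup is *isolated* if it contains $x$ whenever it contains $x^n$ for some $n\ge1$.

**Fact 3.** *In an ordered group $G$, roots are unique, and hence centralizers are isolated. The convex subgroups form a chain, and a quotient by a normal convex subgroup is ordered.*

*For $g\ne1$, let $G_g$ be the least convex subgroup containing $g$, and $G_g^-$ the greatest one not containing $g$. There is an order-preserving homomorphism $\ell_g:G_g\to(\mathbf R,+)$ with kernel $G_g^-$. There is also a homomorphism $\lambda_g:N(G_g)\to\mathbf R^{>0}$ such that $\ell_g(y^x)=\lambda_g(x)\ell_g(y)$.*

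Write $x\preceq y$ if $x$ lies in the least convex subgroup containing $y$. Let $\prec$ and $\asymp$ be the associated strict relation and equivalence relation. The $\asymp$-classes are called *levels*.

The *ray* of an element $g>1$ is the coset $gG_g^-$. Rays are convex and partition the positive cone, and $G$ acts by conjugation on the ordered set of rays. An element $x$ fixes the ray of $g$ exactly when $x\in N(G_g)$ and $\lambda_g(x)=1$. In that case it fixes every ray of that level. In particular, every element of $G_g$ fixes the ray of $g$.

Suppose $g>1$ and $g\prec g^h$. Put
$$M=\bigcup_{m\in\mathbf Z}G_{g^{h^m}},\qquad M^-=\bigcap_{m\in\mathbf Z}G_{g^{h^m}},\qquad I=\{y\in M\setminus M^-:y>1\}.$$
We call the convex set $I$ an *orbital* of $h$. Every $y\in I$ satisfies $y\prec y^h$ and gives the same $M$, $M^-$ and $I$ as $g$. Consequently
$$C(h,I)=\{x\in C(h):g^x\in I\}$$
is the subgroup of $C(h)$ preserving $I$. It contains $h$ and normalizes $M$ and $M^-$. As $h$ and $I$ vary, these subgroups form an approximable family.

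**From here through Theorem 8, $G$ is an ordered group of burden at most 2.**

**Lemma 3.** *Let $I$ be an orbital of $h$, with $M$ and $M^-$ as above.*

(a) *If $w\in I$, $\delta\in G$ and $w^\delta\in M^-w$, then $\delta$ fixes the ray of every $y\in I$ with $y\preceq w$.*

(b) *Let $L$ be an approximable subgroup with $h\in L\le C(h,I)$. There is $n$ such that for any $y_1,\dots,y_n\in I$ we can find $k<k'$ and $\alpha\in L$ with $y_k^\alpha\in M^-y_{k'}$. The number $n$ depends only on the formula approximating $L$.*

*Proof.* No nonzero power of $h$ lies in $M$, since an element of $M$ fixes all sufficiently high levels of $I$. So the convex sets $h^iM$ are pairwise disjoint. Also $C(h)\cap M\subseteq M^-$, since $h$ moves every level of $I$.

Consider a grid of depth 2 consisting of sets $Y\subseteq M$ with $M^-Y=Y$. Replace each $Y$ by $C(h)Y$, and add a row of cosets $h^iM$. The old rows remain disjoint because $C(h)\cap M\subseteq M^-$. The points $h^iy$ show that we have a grid of depth 3. Lemma 1 therefore gives:

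(†) Grids of depth 2 made of sets $Y=M^-Y\subseteq M$ from given approximable families have bounded width. The bound does not depend on $h$ or $I$.

We claim that an approximable subgroup $L$ containing an element $w\in I$ meets the level of every $y\in I$ with $y\preceq w$. Suppose it misses the level of $y$; then $y\prec w$. The sets
$$G_y^-\,y^k\,(L\cap G_w),\qquad k<\omega,$$
are pairwise disjoint, because a common point of two of them would give an element of $L$ of the same level as $y$. The sets $G_w^-w^j$ are pairwise disjoint too. The points $y^kw^j$ now contradict (†), and the claim follows.

Applying the claim to $C(w)$, we see that $w$ normalizes $G_y$ for all $y\in I$ with $y\preceq w$. So it normalizes their intersection $M^-$. As $w\in I$ was arbitrary, $M^-$ is normal in $M$.

(a) By this normality, $\{x\in M:x^\delta x^{-1}\in M^-\}$ is a subgroup. It is approximable and contains $w$, so it contains a positive $y'\asymp y$. Since $M^-\subseteq G_y^-$, the element $\delta$ fixes the ray of $y'$, and hence that of $y$.

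(b) Suppose the conclusion fails for $y_1,\dots,y_n$. Then the sets $M^-y_k^L$ are pairwise disjoint. Let $J$ be the set of positive $y$ such that $y_k\preceq y\preceq y_{k'}$ for some $k,k'$. For large $\nu$, the convex sets $J^{h^{\nu i}}$, $i<\omega$, are pairwise disjoint. The point $y_k^{h^{\nu i}}$ lies in both $M^-y_k^L$ and $J^{h^{\nu i}}$. So (†) bounds $n$. □

**Theorem 4.** *Every element of the derived subgroup $G'$ fixes every ray.*

*Proof.* Let $\Gamma$ be any subgroup of $G$, and let $g>1$. We show that $\Gamma'$ fixes the ray of $g$. If $\Gamma$ normalizes $G_g$, this holds because $\lambda_g$ is a homomorphism to an abelian group.

Otherwise choose $\gamma_0\in\Gamma$ with $g\prec g^{\gamma_0}$, and put
$$O=\{y>1: g^\gamma\preceq y\preceq g^{\gamma'}\text{ for some }\gamma,\gamma'\in\Gamma\}.$$
For any $y,y'\in O$ there is $h\in\Gamma$ with $y'\prec y^h$. Indeed, if $g^\gamma\preceq y$ and $y'\preceq g^{\gamma'}$, take $h=\gamma^{-1}\gamma_0\gamma'$.

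Let $\bar\Gamma$ be the group induced by $\Gamma$ on the rays contained in $O$; we write this action on the right. Let $n$ be given by Lemma 3(b) for the family of all groups $C(h,I)$, and put $e=n!$. We claim that $e$-th powers are central in $\bar\Gamma$.

Fix $t,u\in\Gamma$ and a ray $r\subseteq O$. Put
$$R=\{\rho t^{-i}:\rho\in\{r,ru^{-1}\},\ 0\le i\le e\}.$$
Choose $v\in O$ so that each of $v^t,\dots,v^{t^n}$ has level at least that of every ray in $R$. Call $h\in\Gamma$ *long* if some orbital of $h$ contains these $n$ elements and all rays of $R$.

Let $h$ be long, with such an orbital $I$. By Lemma 3(b), there are $1\le k<k'\le n$ and $\alpha\in C(h,I)$ with $v^{t^k\alpha}\in M^-v^{t^{k'}}$. Put $m=k'-k$, and apply Lemma 3(a) to $w=v^{t^{k'}}$ and $\delta=t^{-m}\alpha$. We obtain
$$\rho t^{-m}=\rho\alpha^{-1}$$
for every ray $\rho\subseteq I$ of level at most that of $w$. If $\rho\in R$, this applies to both $\rho$ and $\rho h^{-1}$. Hence
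$$\rho h^{-1}t^{-m}h=\rho h^{-1}\alpha^{-1}h=\rho\alpha^{-1}=\rho t^{-m}.$$
Iterating $e/m$ times gives
$$\rho h^{-1}t^{-e}h=\rho t^{-e}\qquad\text{for }\rho\in\{r,ru^{-1}\}. \tag{2}$$

Now choose $y,y'\in O$ with all the $v^{t^k}$ and all rays of $R$ between them. Take $h\in\Gamma$ such that $y^h$ has higher level than both $y'$ and $(y')^{u^{-1}}$. Then $h$ and $hu$ are both long. Using (2) for each of them,
$$rt^{-e}=r(hu)^{-1}t^{-e}(hu)=(ru^{-1})h^{-1}t^{-e}hu=ru^{-1}t^{-e}u.$$
This proves the claim.

The group $\bar\Gamma$ acts faithfully on a linear order, so it has a right-invariant linear order: well-order the rays, and compare two elements at the first ray where they differ. An element $t$ is positive exactly when $t^e$ is. Since $(t^u)^e=t^e$ in $\bar\Gamma$, the positive cone is invariant under conjugation, and the order is two-sided. Uniqueness of roots now gives $t^u=t$. So $\bar\Gamma$ is abelian. □

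Thus $G$ acts on rays, and on levels, through an abelian group. The proof of the main theorem will split according to whether the derived subgroup of a finitely generated subgroup has a highest level. The next three results deal with the case where it does.

Say that a subgroup $H$ is *anchored at* $c\ne1$ if
$$H\le N(G_c),\qquad H'\le G_c,\qquad H'\not\le G_c^-.$$
Fix such an $H$, and write $\ell,\lambda$ for $\ell_c,\lambda_c$. A *frame* is a pair $(a,b)$ of elements of $H$ with $\ell([a,b])\ne0$ and $\lambda(b)=1$.

Every subgroup of $H$ that is nonabelian modulo $G_c^-$ contains a frame. Indeed, if $\ell([x,y])\ne0$, then either $(x,y)$ or $(y,[x,y])$ is a frame. If $(a,b)$ is a frame, so are $(a^{-1},b)$ and $(a,b^{-1})$, since
$$[a^{-1},b]=[b,a]^{a^{-1}},\qquad [a,b^{-1}]=[b,a]^{b^{-1}}. \tag{3}$$

Given a frame, define on $H$ the functions
$$\sigma(x)=\ell([a,x]),\qquad \tau(x)=\ell([b,x]).$$
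By (1), both satisfy $f(xy)=f(y)+\lambda(y)f(x)$. We have $\sigma(a)=\tau(b)=0$ and $\sigma(b)=-\tau(a)\ne0$. For $y\in H'$ we have $\lambda(y)=1$ and $\tau(y)=(1-\lambda(b))\ell(y)=0$. Finally,
$$\tau(a^i)=\tau(a)\bigl(1+\lambda(a)+\dots+\lambda(a)^{i-1}\bigr)$$
is strictly monotone in $i\ge1$.

We shall build grids from finite arrays of points with three indices. A real function on such an array *separates* an index if its values for different values of that index lie in pairwise disjoint intervals. Suppose the function has the form $\ell_w(W(x))$, where $W$ is a word with parameters. Then a separated index supplies a row of sets $\{x:W(x)\in J\}$, with $J$ convex. For a fixed word, these sets form an approximable family.

**Lemma 5.** *If a definable subgroup $L$ contains a frame of $H$, then $|H:H\cap L|$ is finite.*

*Proof.* Let $(a,b)$ be the frame. Inverting $a$ if necessary, assume $\lambda(a)\ge1$, so that $|\tau(a^i)|\to\infty$. Suppose $u_1,\dots,u_n\in H$ lie in distinct right cosets of $L$. For $x=a^ib^ju_k$ we have
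$$\tau(x)=\tau(u_k)+\lambda(u_k)\tau(a^i),\qquad \sigma(x)=\sigma(u_k)+j\lambda(u_k)\sigma(b),\qquad x\in Lu_k.$$
Let $i$ and $j$ each run through $n$ sufficiently rapidly increasing values. Then $\tau$ separates $i$ and $\sigma$ separates $j$. Together with the cosets $Lu_k$, this gives a grid of depth 3 and width $n$. Lemma 1 bounds $n$. □

The next lemma is the central step. Its proof builds two arrays, with the roles of $a$ and $b$ exchanged. The failure of the first to give a grid provides exactly the estimate needed for the second.

**Lemma 6.** *If $(a,b)$ is a frame of $H$, then $a$ and $b$ normalize $C([a,b])$.*

*Proof.* Put $z=[a,b]$. It suffices to prove that $C(z)\le C(z^a)\cap C(z^b)$. The reverse inclusions then follow by applying this to the frames in (3) and conjugating.

Fix $p\in C(z)$. For $w\ne1$ define
$$\theta_w(d)=\ell_w([p,d])\qquad\text{on }\{d\in G':[p,d]\in G_w\}.$$
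By (1) and Theorem 4, this domain is a subgroup and $\theta_w$ is a homomorphism. It vanishes when $[p,d]\prec w$.

By (1) again, $[a,b^k]$ is a product of the elements $z^{b^m}$, $0\le m<k$, each taken once. Likewise $[b,a^i]$ is a product of the inverses of the elements $z^{a^m}$, $0\le m<i$.

By Lemma 1, choose $n$ greater than the width of every grid of depth 3 in which each row is supplied by one of the words
$$[a,x],\qquad [b,x],\qquad [p,[a,x]],\qquad [p,[b,x]].$$
Let $w$ be an element of highest level among the $[p,z^{a^m}]$, $1\le m\le n$. Possibly $w=1$.

*Step 1. For every $r\ge1$, either $[p,z^{b^r}]=1$ or $[p,z^{b^r}]\prec w$.*

Suppose not, and take the least counterexample $r$. Put $w'=[p,z^{b^r}]$, $\theta=\theta_{w'}$ and $y=[a,b^r]\in H'$. By minimality,
$$\theta(y)=0,\qquad \theta(y^b)=\theta(z^{b^r})\ne0.$$
Since $w\preceq w'$, the value $\theta([b,a^i])$ is defined for $1\le i\le n$. For these $i$, and $x=b^ka^iy^j$, we have by (1)
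$$\begin{aligned}
\tau(x)&=\tau(a^i),\\
\theta([b,x])&=\theta([b,a^i])-j\,\theta(y^b),\\
\sigma(x)&=j\,\sigma(y)+k\,\lambda(a)^i\sigma(b).
\end{aligned}$$
The first function separates $i$. Choose $n$ rapidly increasing values of $j$ so that the second separates $j$. Then choose $n$ rapidly increasing values of $k$ so that the third separates $k$. This contradicts the choice of $n$.

*Step 2. We have $w=1$.*

Suppose not, and take the least $r\ge1$ with $[p,z^{a^r}]\asymp w$. Put $\theta=\theta_w$ and $y=[b,a^r]\in H'$. Then
$$\theta(y)=0,\qquad \theta(y^a)=-\theta(z^{a^r})\ne0.$$
By Step 1, $\theta([a,b^k])=0$ for all $k\ge1$. Hence, for $x=a^ib^ky^j$,
$$\begin{aligned}
\tau(x)&=\tau(a^i),\\
\theta([a,x])&=-j\,\theta(y^a),\\
\sigma(x)&=j\,\sigma(y)+k\,\sigma(b).
\end{aligned}$$
Let $i$ and $j$ run from 1 to $n$, and let $k$ run through $n$ rapidly increasing values. All three indices are separated, which is again a contradiction.

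By Step 2, $p$ commutes with $z^a$. By Step 1, it then commutes with $z^b$. □

**Proposition 7.** *Every anchored subgroup $H$ of $G$ is metabelian.*

*Proof.* Take a frame $(a,b)$ and put $K=CC([a,b])$. This group is definable, abelian and isolated. By Lemma 6, $a$ and $b$ normalize $K$, and their images in $N(K)/K$ commute.

Let $L$ be the preimage in $N(K)$ of the centre of the centralizer of these two images. Then $L$ is definable, contains $a$ and $b$, and satisfies $L'\le K$. By Lemma 5, $H\cap L$ has finite index in $H$. So it contains a normal subgroup $H_1$ of $H$, of some finite index $e$.

As $L$ normalizes $K$, the intersection
$$V=\bigcap_{u\in H}K^u$$
has only finitely many distinct terms. Thus $V$ is definable, abelian, isolated and normalized by $H$. It contains $H_1'$, because $H_1'$ lies in $K$ and is normal in $H$.

Let $g\in H$ be noncentral modulo $G_c^-$, and choose $h\in H$ with $[g,h]\notin G_c^-$. Put $t=(gh^e)^e$. The element $t$ commutes with $gh^e$. It also commutes with $h^e$ modulo $V$, since both lie in $H_1$. Therefore the definable subgroup
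$$L_g=\{x\in N(V):[g,x]\in V\}$$
contains both $g$ and $t$.

On the other hand, $[g,t]\notin G_c^-$. Otherwise, in the ordered group $H/(H\cap G_c^-)$, the element $g$ would commute with $gh^e$, hence with $h^e$, hence with $h$. So $L_g$ contains a frame. By Lemma 5, $g$ has finitely many $H$-conjugates modulo $V$.

The elements $g$ just considered form the complement of a proper subgroup of $H$, so they generate $H$. Since $V$ is isolated, $H/(H\cap V)$ is torsion-free. By Fact 1 it is abelian. Hence $H'\le V$, and $H'$ is abelian. □

**Theorem 8.** *Every ordered group of burden at most 2 is metabelian.*

*Proof.* It suffices to treat a nonabelian subgroup $H$ generated by a finite set $S=S^{-1}$. Let $z>1$ be a commutator of two elements of $S$ whose level is as high as possible. Choose $a\in S$ so that the level of $z^a$ is as high as possible.

Suppose $z^a\preceq z$. Then $z^s\preceq z$ for every $s\in S$, and since $S=S^{-1}$, the group $H$ normalizes $G_z$. So $H$ is anchored at $z$, and Proposition 7 applies.

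Suppose from now on that $z\prec z^a$. Let $I$ be the orbital of $a$ containing $z$, with its subgroups $M$ and $M^-$, and put $z_m=z^{a^m}$. By Theorem 4 and the choice of $a$,
$$z_{m-1}\preceq z_m^s\preceq z_{m+1}\qquad(s\in S,\ m\in\mathbf Z). \tag{4}$$
Hence $H$ preserves $I$ and normalizes $M$, and $H'\le M$.

We first construct an abelian subgroup, normalized by $H$, with elements at all the levels of the $z_m$. The subgroup
$$L=\{x\in C(a,I):[s,x]\in M\text{ for all }s\in S\}$$
is approximable and contains $a$. Apply Lemma 3(b) to $z,z^2,\dots,z^n$. We obtain $\alpha\in L$ and $k<k'$ with $(z^k)^\alpha\in M^-z^{k'}$. So $\alpha$ normalizes $G_z$, and $\lambda_z(\alpha)=k'/k\ne1$.

Since $\alpha$ commutes with $a$, the same holds with any $z_m$ in place of $z$. In particular $[\alpha,z_m]\asymp z_m$. The group $\langle\alpha\rangle G_{z_m}$ is therefore anchored at $z_m$, and is metabelian by Proposition 7.

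It follows that the increasing union $\langle\alpha\rangle M$ of these groups is metabelian. It is normalized by $H$, since $\alpha\in L$. Its derived subgroup $E$ is thus abelian, is normalized by $H$, and contains all the elements $[\alpha,z_m]$. Put $V=CC(E)$. This subgroup is abelian, isolated and normalized by $H$, and it contains $CC(q)$ for every $q\in E$.

Let $g$ be $a$ or one of the elements $a^2s$, $s\in S$. These elements generate $H$. By (4), $z_{m+1}\preceq z_m^g$ for all $m$. We show that $g$ has finitely many $H$-conjugates modulo $V$.

Suppose $u_1,\dots,u_n\in H$, and the cosets $g^{u_k}V$ are pairwise distinct. The elements $[g,u_k]$ lie in $M$. So we can choose a positive $q\in E$, of the same level as some $z_m$, with $[g,u_k]\preceq q$ for all $k$. Note that $q\prec q^g$. Choose $\nu$ so large that $q^{u_k}\prec q^{u_{k'}g^\nu}$ for all $k,k'$. Consider the array
$$x=g^{\nu i}u_kq^j,\qquad 1\le i,j,k\le n.$$

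For the index $i$, Theorem 4 gives $q^x\asymp q^{u_kg^{\nu i}}$. By the choice of $\nu$, the values of $q^x$ for different $i$ lie in pairwise disjoint convex sets.

For the index $j$, formula (1) gives
$$[g,x]=(q^g)^{-j}[g,u_k]\,q^j\in(q^g)^{-j}G_{q^g}^-.$$
These convex sets are pairwise disjoint.

For the index $k$, we have $x\in C(g)\,u_k\,CC(q)$. Every element of this double coset conjugates $g$ into $g^{u_k}V$, so the double cosets are pairwise disjoint.

We obtain a grid of depth 3 and width $n$, whose rows come from approximable families independent of $n$. Lemma 1 bounds $n$, as required.

By Fact 1, the torsion-free group $H/(H\cap V)$ is abelian. So $H'\le V$, and $H$ is metabelian. □

**Corollary 9.** *The variety generated by the ordered groups of burden at most $d$ is*

(1) *the variety of abelian groups, if $d=1$;*

(2) *the variety of metabelian groups, if $d=2$;*

(3) *the variety of all groups, if $d\ge3$.*

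*The same holds with dp-rank in place of burden.*

*Proof.* Part (1) follows from Simon's theorem, or Theorem 2, together with the dp-minimality of $(\mathbf Z,<,+)$. Part (2) follows from Theorem 8 and Example 1. Part (3) follows from Example 2. All the examples are NIP. □

**Remarks.** (1) By Theorems 2 and 8, the groups of Examples 1 and 2 have burden exactly 2 and 3. So 3 is the least burden of a nonsolvable ordered group. The groups $G_1/G_k$ of Example 2 show that in burden 3 even nilpotency gives no bound on the derived length.

(2) Theorem 2 removes the order altogether in burden 1, whereas the proof of Theorem 8 uses its invariance under conjugation throughout. We have not determined whether left-ordered groups, or torsion-free groups, of burden 2 must be metabelian.
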